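\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
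\DeclareMathOperator{\End}{End}

\begin{document}

\title{Motivic congruences and residues at the cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of weight two that is congruent to an Eisenstein series. Rivero and Rotger proved two congruences between the Beilinson--Kato class of $f$ and circular units, using Kato's explicit reciprocity law and the work of Fukaya and Kato on Sharifi's conjecture. We prove both by classical means, showing that under their hypotheses each side of each congruence is zero. For the first we use the product expansion of Siegel units and the Riemann bilinear relation, and we obtain it globally with no regularity assumption. The second takes place in a group that vanishes by Herbrand's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give short proofs of the two main theorems of Rivero and Rotger \cite{RR}, which compare a Beilinson--Kato class with circular units at an Eisenstein prime.

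Let $f\in S_2(N,\theta)$ be a newform, $f^*$ its conjugate, and $p\nmid 6N\varphi(N)$ a prime. Let $\cO$ be the ring of integers of a finite extension of $\Q_p$ containing the coefficients of $f$ and the $4N\varphi(N)$-th roots of unity, and let $\fp=(\varpi)$ be its maximal ideal. Fix $\bar\Q\subset\C\simeq\C_p$. We suppose that
\[
f\equiv E_2(\theta,1)\pmod{\fp^t}
\]
for some $t\ge1$, with notation as in \eqref{eis} below, and we put $R=\cO/\fp^t$.

Write $Y=Y_1(N)$ and $X=X_1(N)$, and let $T_{f,Y}$ and $T_{f,X}$ be the $f$-quotients of $H^1_{\et}(\bar Y,\cO(1))$ and $H^1_{\et}(\bar X,\cO(1))$. The theorems of \cite{RR} concern two maps of $\cO[G_\Q]$-modules
\[
\pi_1:T_{f,Y}\longrightarrow R(\theta),\qquad \pi_2:\ker\pi_1\longrightarrow R(1),
\]
where $\pi_1$ is surjective and vanishes on the image of $T_{f,X}$. In \cite{RR} the kernel of $\pi_1$ is identified with $T_{f,X}$, and both maps are given a specific normalization. Our proofs apply to any two maps with the properties just listed.

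Let $\chi_1,\chi_2$ be Dirichlet characters of the same parity, and let $u$ and $v$ be modular units attached to $E_2(\chi_1,\chi_2)$ and $E_2(\bar\chi_1,\theta\bar\chi_2)$. Their cup product gives the Beilinson--Kato class $\kappa_f\in H^1(\Q,T_{f,Y}(1))$. Put
\[
\bar\kappa_{f,1}=\pi_{1*}\kappa_f\in H^1(\Q,R(\theta)(1)).
\]
If this class is zero, then $\kappa_f$ lifts uniquely to $H^1(\Q,(\ker\pi_1)(1))$, and applying $\pi_2$ to the lift gives a class $\bar\kappa_{f,2}\in H^1(\Q,R(2))$.

For a character $\chi$ let $\fg(\chi)$ be its Gauss sum. With $\zeta=e^{2\pi i/N}$, let $\bar c_\chi\in H^1(\Q,R(\chi)(1))$ be the Kummer class of the circular unit $c_\chi=\prod_{a=1}^{N-1}(1-\zeta^a)^{\chi(a)}$. Put $\psi=\bar\chi_1\chi_2$ and $L^{\alg}(f^*,\psi,1)=L(f^*,\psi,1)/\Omega_f^+$, where $\Omega_f^+$ is the period of \cite{RR}, recalled in \S\ref{sec:periods}. The standing hypotheses of \cite{RR} are the following.
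\begin{enumerate}
\item[(H1)] None of $\theta(p)$, $\chi_1\bar\chi_2(p)$, $\theta\chi_1\bar\chi_2(p)$ is congruent to $1$ modulo $\fp$.
\item[(H2)] The map $\pi_1$ vanishes on the torsion submodule $\Sigma_Y$ of $T_{f,Y}$.
\end{enumerate}
From (H1) we use only that $\psi\neq1$ and $\psi\neq\theta$. We have stated (H2) in the form in which it is applied in \cite[\S2]{RR}. The wording there is that $R(\theta)$ is not a quotient of $\Sigma_Y/\Sigma_X\simeq\pi_1(\Sigma_Y)$, which is literally the same condition when $t=1$. For every $t$, the normalization of $\pi_1$ in \cite[\S3.2]{RR}, and with it the class in their first theorem, is defined only when $\pi_1(\Sigma_Y)=0$. See also Remark \ref{rem}.

\begin{theorem}\label{thm1}
Assume {\rm(H1)} and {\rm(H2)}. Then
\[
\bar\kappa_{f,1}=0\qquad\text{and}\qquad L^{\alg}(f^*,\bar\chi_1\chi_2,1)\equiv0\pmod{\fp^t}.
\]
In particular, the congruence
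\[
\bar\kappa_{f,1}=\frac{iN}{12}\cdot\frac{\fg(\theta\chi_1\bar\chi_2)}{\fg(\theta)}\cdot L^{\alg}(f^*,\bar\chi_1\chi_2,1)\cdot\bar c_\theta
\]
holds in $H^1(\Q,R(\theta)(1))$, and hence in $H^1(\Q_p,R(\theta)(1))$.
\end{theorem}

This contains \cite[Theorem 1.1]{RR}, where the congruence is proved over $\Q_p$, and over $\Q$ when $p$ is $\bar\theta$-regular.

For the second theorem, let $L_p(\bar\theta,s)$ be the Kubota--Leopoldt $p$-adic $L$-function and $\varepsilon_{\cyc}$ the cyclotomic character. As in \cite[Corollary 4.5]{RR}, the cup product with $(1-p^{-1})\log_p(\varepsilon_{\cyc})$ is inverted on the cohomology of $\Z[1/Np]$.

\begin{theorem}\label{thm2}
The groups $H^1(\Z[1/Np],R(2))$ and $H^2(\Z[1/Np],R(2))$ are zero. If $\bar\kappa_{f,1}=0$, then $\bar\kappa_{f,2}$ belongs to the first and $\bar c_{\bar\chi_1}\cup\bar c_{\chi_1}$ to the second. In particular, the cup product with $(1-p^{-1})\log_p(\varepsilon_{\cyc})$ is invertible, and in $H^1(\Q,R(2))$ we have
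\[
\bar\kappa_{f,2}=\frac{L_p'(\bar\theta,-1)}{1-p^{-1}}\cdot\frac{\bar c_{\bar\chi_1}\cup\bar c_{\chi_1}}{\cup\log_p(\varepsilon_{\cyc})}.
\]
\end{theorem}

This contains \cite[Theorem 1.2]{RR}, which also assumes that $\theta$ is primitive and that $L_p'(\bar\theta,-1)$ is a unit.

The proofs in \cite{RR} rest on Perrin-Riou maps, Kato's reciprocity law \cite{Ka}, Ohta's theory and the results of Fukaya--Kato \cite{FK}. Later variants \cite{RR2}, \cite{LR} also go through $p$-adic $L$-functions. We use none of these tools. The map $\pi_1$ is a sum of residues at the cusps, so $\bar\kappa_{f,1}$ is a sum of tame symbols, and these lie in the wrong Galois eigenspaces. The $L$-value is the period of a modular symbol, and modulo $\fp^t$ this period is a multiple of the same sum of residues.

The ingredients have a history. Brunault \cite[\S0.3]{Br} showed that the symbol of two modular units attached to non-trivial even characters lies in $K_2(X)\otimes\C$. This is essentially the case $\chi_1=1$ of the vanishing of $\bar\kappa_{f,1}$, and it is the closest earlier result we know. Studying $L$-values at an Eisenstein prime through the boundary of modular symbols goes back to Mazur \cite{Ma} and Stevens \cite{St}. The link between the bilinear relation and congruence numbers is due to Hida \cite{Hi}. We have not seen it observed that both sides of the two congruences vanish.

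Theorems \ref{thm1} and \ref{thm2} are proved in \S\ref{sec:first} and \S\ref{sec:second}. In \S\ref{sec:beyond}, which the proofs do not need, we show how the circular unit does appear for other pairs of modular units.

\section{Modular curves, cusps and Eisenstein series}

Put $K=\Q(\zeta)$ and let $\sigma_d\in\Gal(K/\Q)$ send $\zeta$ to $\zeta^d$. Since $p\nmid\varphi(N)$, every $\cO[\Gal(K/\Q)]$-module $M$ is the direct sum of its eigenspaces $M[\chi]$, on which $\sigma_d$ acts as $\chi(d)$. For the same reason $\chi(d)-1$ is either zero or a unit. We write groups such as $K^\times\otimes\cO$ additively. Roots of unity of $K$ vanish in them, because $p\nmid2N$.

As in \cite{RR}, we use the model of $X$ over $\Q$ in which the cusp $\infty$ is rational. The set $C$ of cusps consists of the pairs $\pm(a,c)$ with $c\in\Z/N\Z$ and $a\in(\Z/(c,N)\Z)^\times$, the pair $(a,c)$ being the class of $a/c$. All cusps are defined over $K$, and $\sigma_d(a,c)=(a,d^{-1}c)$ by \cite[Theorem 1.3.1]{St}. Comparison and Poincar\'e duality give
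\[
H:=H^1_{\et}(\bar Y,\cO(1))\simeq H^1(Y(\C),\cO)\simeq H_1(X(\C),C;\cO).
\]
The residue map $\res:H\to\Div^0(C)\otimes\cO$ is surjective with kernel $H^1_{\et}(\bar X,\cO(1))$. On relative homology it is the boundary map.

Hecke and diamond operators act on $H$ as they do on differential forms, and therefore by their transposes on relative homology. This is the convention under which an arithmetic Frobenius at $\ell\nmid Np$ has trace $a_\ell(f)$ on $T_{f,Y}[1/p]$. Let $\T\subset\End(H)$ be the $\cO$-algebra they generate. Then $T_{f,Y}=H/I_fH$, where $I_f$ is the kernel of the eigenvalue map $\T\to\cO$ of $f$. As $f$ is new, there is an idempotent $e_f\in\T[1/p]$ projecting onto the $f$-part, and $T_{f,Y}/\Sigma_Y=e_fH$. We regard $\pi_1$ as a map on $H$. Then (H2) says that
\begin{equation}\label{H2}
\pi_1\text{ factors through }H\longrightarrow e_fH.
\end{equation}

For $d$ prime to $N$, let $\tau_d$ be the permutation $(a,c)\mapsto(da,c)$ of $C$.

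\begin{lemma}\label{cusps}
We have $\pi_1=\phi\circ\res$ for a linear map $\phi:\Div^0(C)\otimes\cO\to R$ with $\phi\circ\tau_d=\phi$ for all $d$.
\end{lemma}

\begin{proof}
The map $\phi$ exists because $\pi_1$ kills the kernel of $\res$. The operator $\langle d\rangle$ is pull-back by a matrix of $\Gamma_0(N)$ with lower right entry $d$, so it acts on residues by $(a,c)\mapsto(da,d^{-1}c)$. Hence $\tau_d=\langle d\rangle\sigma_d^{-1}$. Both $\langle d\rangle$ and $\sigma_d$ act on the target of $\pi_1$ as $\theta(d)$.
\end{proof}

For a cusp $x$ we write $\phi(x)=\phi([x]-[\infty])$, so that $\pi_1(h)=\sum_x\phi(x)\res_x(h)$.

Let $\chi_1,\chi_2$ be primitive characters of the same parity, not both trivial, with conductors $N_1,N_2$ such that $N_1N_2\mid N$. Put
\begin{equation}\label{eis}
E_2(\chi_1,\chi_2)=a_0+\sum_{m,n\ge1}\chi_1(m)\chi_2(n)\,n\,q^{mn},
\end{equation}
where $a_0=L(\chi_2,-1)/2$ if $\chi_1=1$, and $a_0=0$ otherwise. Let $U$ be the group of units on $Y_K$, tensored with $\cO$. For each cusp $x$ choose $\gamma\in\mathrm{SL}_2(\Z)$ with $\gamma\infty=x$. For $w\in U$ let $\lambda_x(w)\in K^\times\otimes\cO$ be the leading coefficient of the $q$-expansion of $w\circ\gamma$.

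\begin{lemma}\label{leading}
Let $w\in U$ satisfy $\dlog w=E_2(\chi_1,\chi_2)\,dq/q$. There is a constant $k\in K^\times\otimes\cO$ such that
\[
\lambda_x(w)-k\in(K^\times\otimes\cO)[\chi_1\bar\chi_2]\qquad\text{for every cusp }x.
\]
\end{lemma}

\begin{proof}
Write $e(\beta)=e^{2\pi i\beta}$ and $B_2(\alpha)=\alpha^2-\alpha+1/6$. For non-zero $y=(\alpha,\beta)\in(\frac1N\Z/\Z)^2$, with $0\le\alpha<1$, the Siegel function is
\[
g_y=q^{B_2(\alpha)/2}\prod_{n\ge0}\bigl(1-q^{n+\alpha}e(\beta)\bigr)\prod_{n\ge1}\bigl(1-q^{n-\alpha}e(-\beta)\bigr).
\]
Its $12N$-th power is a modular unit for $\Gamma(N)$ over $K$, and $g_y^{12N}\circ\gamma=g_{y\gamma}^{12N}$ up to a root of unity of $K$, for all $\gamma\in\mathrm{SL}_2(\Z)$ \cite[Ch.~2, \S1]{KL}. Since $p\nmid12N$, after tensoring with $\cO$ we may treat $g_y$ as a modular unit satisfying $g_y\circ\gamma=g_{y\gamma}$. Its leading coefficient $\lambda(g_y)$ is $1-e(\beta)$ if $\alpha=0$, and $1$ otherwise. Thus $\sigma_d\lambda(g_y)=\lambda(g_{dy})$.

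Consider
\[
G=\sum_{a\bmod N_2}\ \sum_{b\bmod N_1N_2}\chi_2(a)\bar\chi_1(b)\,g_{(a/N_2,\,b/N_1N_2)}=:\sum_yF(y)\,g_y.
\]
The coefficients satisfy $F(dy)=\bar\chi_1\chi_2(d)F(y)$. Therefore, for every $\gamma$,
\[
\sigma_d\lambda(G\circ\gamma)=\sum_yF(y)\,\lambda(g_{dy\gamma})=\chi_1\bar\chi_2(d)\,\lambda(G\circ\gamma).
\]

It remains to compare $G$ with $w$. The product formula gives
\[
\frac{\dlog g_y}{dq/q}=\frac{B_2(\alpha)}2-\sum_{\pm}\ \sum_{\substack{\rho>0\\ \rho\equiv\pm\alpha\ (\mathrm{mod}\ 1)}}\ \sum_{m\ge1}\rho\,e(\pm m\beta)\,q^{\rho m}.
\]
The sum $\sum_{b\bmod N_1N_2}\bar\chi_1(b)e(mb/N_1N_2)$ equals $N_2\,\fg(\bar\chi_1)\chi_1(m/N_2)$ if $N_2\mid m$, and is zero otherwise. The two signs contribute equally, as $\chi_1\chi_2$ is even. For the constant term, use $N_2\sum_a\chi_2(a)B_2(a/N_2)=-2L(\chi_2,-1)$. We obtain
\[
\dlog G=-2\fg(\bar\chi_1)\,E_2(\chi_1,\chi_2)\,dq/q.
\]
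The factor $2\fg(\bar\chi_1)$ is a unit of $\cO$. So $k=w+G/(2\fg(\bar\chi_1))$ has zero logarithmic derivative, hence zero divisor, and is a constant.
\end{proof}

\section{The first congruence}\label{sec:first}

Let $\delta:U\to H^1_{\et}(Y_K,\cO(1))$ be the Kummer map. Since $\bar Y$ is affine, the Hochschild--Serre spectral sequence gives a map $H^2_{\et}(Y_K,\cO(2))\to H^1(K,H(1))$. For $w,w'\in U$ let
\[
z(w,w')\in H^1(K,T_{f,Y}(1))
\]
be the image of $\delta w\cup\delta w'$.

Take $u,v\in U$ whose logarithmic derivatives are $E_2(\chi_1,\chi_2)\,dq/q$ and $E_2(\bar\chi_1,\theta\bar\chi_2)\,dq/q$, products of characters being understood as primitive characters. This determines $u$ and $v$ up to constants. In \cite{RR} their leading coefficients at $\infty$ are circular units; we allow any elements of $\Z[\zeta,1/N]^\times\otimes\cO$. Define
\[
\kappa_f=[K:\Q]^{-1}\,\mathrm{cor}_{K/\Q}\,z(v,u).
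\]
When $u\in U[\chi_1]$ and $v\in U[\bar\chi_1]$, as in \cite{RR}, this is the unique class over $\Q$ that restricts to $z(v,u)$.

Restriction to $K$ and Kummer theory identify $H^1(\Q,R(\theta)(1))$ with $(K^\times\otimes R)[\bar\theta]$. Under this identification,
\begin{equation}\label{component}
\bar\kappa_{f,1}\text{ is the $\bar\theta$-component of }\pi_{1*}z(v,u)\in K^\times\otimes R.
\end{equation}

\subsection{Tame symbols}

For a cusp $x$, the composite
\[
H^2_{\et}(Y_K,\cO(2))\longrightarrow H^1(K,H(1))\xrightarrow{\ \res_x\ }H^1(K,\cO(1))
\]
is, up to sign, the residue map of the Gysin sequence at $x$. Indeed, both come from the same map of complexes of $G_K$-modules. The residue of the cup product of two Kummer classes is, up to sign, the Kummer class of the tame symbol \cite[\S7.5]{GS}. Hence, for all $w,w'\in U$ and a sign depending only on conventions,
\begin{equation}\label{tame}
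\pi_{1*}z(w,w')=\pm\sum_{x\in C}\phi(x)\bigl(\ord_x(w)\,\lambda_x(w')-\ord_x(w')\,\lambda_x(w)\bigr).
\end{equation}

\begin{proposition}\label{class}
Under {\rm(H2)}, the class $\pi_{1*}z(v,u)$ lies in $(K^\times\otimes R)[\bar\psi]+(K^\times\otimes R)[\bar\theta\psi]$.
\end{proposition}

\begin{proof}
The image of $\delta v$ in $H$ is the class of an Eisenstein differential, so $e_f$ kills it. By \eqref{H2},
\[
\sum_x\phi(x)\ord_x(v)=\pi_1(\delta v)=0,
\]
and likewise for $u$. So \eqref{tame} does not change when we subtract one constant from all the $\lambda_x(u)$ and another from all the $\lambda_x(v)$. By Lemma \ref{leading}, we can in this way put the former in the eigenspace of $\chi_1\bar\chi_2=\bar\psi$, and the latter in that of $\bar\chi_1\bar\theta\chi_2=\bar\theta\psi$.
\end{proof}

\subsection{Periods}\label{sec:periods}

Put $\omega_f=2\pi if(z)\,dz$ and $\langle f,f\rangle=\int_{Y(\C)}|f|^2\,dx\,dy$. Let $\iota(z)=-\bar z$, and let superscripts $\pm$ denote the eigenspaces of $\iota$ on homology. In particular, $H^+=H_1(X(\C),C;\cO)^+$. The periods of \cite[\S3.1]{RR} are
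\begin{equation}\label{periods}
\Omega_f^-=\int_{\delta^-}\omega_f,\qquad \Omega_f^+=\frac{4\pi^2\langle f,f\rangle}{\varpi^r\,\Omega_f^-}.
\end{equation}
Here $\delta^-\in H_1(X(\C),\cO)^-$ is a particular class with $\Omega_f^-\ne0$; any such class will do for us.\footnote{Integrating $\omega_{f^*}$ gives the same set of possible periods. The Atkin--Lehner involution preserves $H_1(X(\C),\cO)^-$ and, since $p\nmid N$, sends $\omega_{f^*}$ to a unit multiple of $\omega_f$.} The element $\varpi^r$ generates the congruence ideal $\{a\in\cO: ae_f\in\T\}$. As in \cite[\S3.2]{RR}, this ideal refers to the open curve, so it takes the Eisenstein congruence into account. All we need is that $\varpi^re_f$ preserves $H$.

For $\gamma\in H^+$ put
\[
P(\gamma)=\frac1{\Omega_f^+}\int_\gamma\omega_{f^*}.
\]

\begin{proposition}\label{period}
The function $P$ takes values in $\cO$. Under {\rm(H2)}, there is $\nu\in R$ such that $P(\gamma)\equiv\nu\,\pi_1(\gamma)\pmod{\fp^t}$ for all $\gamma\in H^+$.
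\end{proposition}

\begin{proof}
Let $\eta\in H^1(Y(\C),\cO)$ be the Poincar\'e dual of $\gamma$. As $\iota$ reverses orientation, $\iota^*\eta=-\eta$. The space $e_fH^1(Y(\C),\C)$ has basis $\omega_f$ and $\iota^*\omega_f=\overline{\omega_{f^*}}$. Hence
\[
e_f\eta=y\,(\omega_f-\overline{\omega_{f^*}})\qquad\text{for some }y\in\C.
\]
The transposed Hecke operators act on $\omega_{f^*}$ by the eigenvalues of $f$. So the integral of $\omega_{f^*}$ over $\gamma$ depends only on $e_f\gamma$, and
\[
\int_\gamma\omega_{f^*}=\pm\int_{X(\C)}e_f\eta\wedge\omega_{f^*}=\pm8\pi^2i\,y\,\langle f,f\rangle.
\]
By \eqref{periods} this says
\[
P(\gamma)=\pm2i\,\varpi^ry\,\Omega_f^-=\pm i\int_{\delta^-}\varpi^re_f\eta.
\]
The class $\varpi^re_f\eta$ lies in $H^1(Y(\C),\cO)$, and $\delta^-$ lifts to $H_1(Y(\C),\cO)$. Thus $P(\gamma)\in\cO$.

On cusps $\iota$ acts as $\tau_{-1}$, so $\pi_1\circ\iota=\pi_1$ by Lemma \ref{cusps}. Hence $\pi_1$ is already surjective on $H^+$. By \eqref{H2} and the above, $\pi_1$ and $P$ both factor through $e_fH^+$, which is free of rank one over $\cO$. A surjective linear map $\cO\to R$ generates $\Hom_\cO(\cO,R)$, so $P\bmod\fp^t$ is a multiple of $\pi_1$.
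\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

By (H1), neither $\bar\psi$ nor $\bar\theta\psi$ equals $\bar\theta$. Proposition \ref{class} and \eqref{component} therefore give $\bar\kappa_{f,1}=0$.

Let $m$ be the conductor of the even character $\psi$, and consider the modular symbol
\[
\gamma_\psi=\sum_{a\in(\Z/m\Z)^\times}\bar\psi(a)\,\{\infty,a/m\}\in H^+.
\]
Integrating the identity $\sum_a\bar\psi(a)f^*(z+a/m)=\fg(\bar\psi)\sum_n\psi(n)a_n(f^*)q^n$ along the imaginary axis gives Birch's formula
\[
P(\gamma_\psi)=\fg(\bar\psi)\,L^{\alg}(f^*,\psi,1).
\]
Since $\psi\ne1$, the boundary of $\gamma_\psi$ is $D=\sum_a\bar\psi(a)[a/m]$, and $\tau_dD=\psi(d)D$. Lemma \ref{cusps} gives $(\psi(d)-1)\phi(D)=0$ for all $d$, so $\pi_1(\gamma_\psi)=\phi(D)=0$. By Proposition \ref{period}, $P(\gamma_\psi)\in\fp^t$. As $\fg(\bar\psi)$ is a unit, we conclude that $L^{\alg}(f^*,\psi,1)\in\fp^t$. Regarding $\psi$ as a character modulo $N$ would only multiply this value by Euler factors lying in $\cO$.

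Finally, $p\nmid12$, and a non-zero Gauss sum of modulus dividing $N$ is a $p$-adic unit. The constant in the stated congruence is thus $p$-integral, and both sides are zero. \qed

\begin{remark}\label{rem}
(1) Without (H2), write $\pi_1(\Sigma_Y)=\fp^s/\fp^t$. Applying the proof to $\pi_1\bmod\fp^s$ gives Theorem \ref{thm1} modulo $\fp^s$.

(2) One may also allow $u$ and $v$ to live on $Y_1(M)$, where $N\mid M$ and $p\nmid M\varphi(M)$, and push their cup product forward to $Y$. The composite of $\pi_1$ with the push-forward again factors through residues and kills Eisenstein classes. So the proofs of both theorems apply, with $K=\Q(\mu_M)$ and with $\Z[1/Mp]$ in place of $\Z[1/Np]$.
\end{remark}

\subsection{Where the circular unit appears}\label{sec:beyond}

The vanishing in Theorem \ref{thm1} comes from averaging against characters that satisfy (H1). We record what \eqref{tame} gives before averaging. Boundary computations of this kind are familiar from \cite{Br} and \cite{FK}, and we claim no novelty for this one.

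For non-zero $a\in\Z/N\Z$ put $g_a=\sum_{j\bmod N}g_{(a/N,j/N)}\in U$. If $a,b$ generate $\Z/N\Z$, let $\xi_{a,b}=\{\gamma0,\gamma\infty\}\in H$ be the Manin symbol, where $\gamma\in\mathrm{SL}_2(\Z)$ has bottom row congruent to $(a,b)$.

\begin{proposition}
Let $\theta$ be primitive modulo $N$, and let $a,b$ be non-zero and generate $\Z/N\Z$. Then
\[
\pi_{1*}z(g_a,g_b)=\pm\tfrac1{24}\,\pi_1(\xi_{a,b})\,\bar c_\theta,\qquad \pi_1(\xi_{a,b})=\bigl(\bar\theta(a)-\bar\theta(b)\bigr)\phi(0),
\]
and the value $\phi(0)$ of $\phi$ at the cusp $0$ is a unit.
\end{proposition}

\begin{proof}
We have $\phi(\sigma_dx)=\theta(d)\phi(x)$. If $(c,N)>1$, then by primitivity a cusp with denominator $c$ is fixed by some $\sigma_d$ with $\theta(d)\ne1$. Hence $\phi$ takes the value $\bar\theta(c)\phi(0)$ at every cusp with denominator $c$. This gives the second formula, and $\phi(0)$ is a unit because $\pi_1$ is surjective.

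The cusps $1/c$ with $c\in(\Z/N\Z)^\times/\pm1$ have width $N$. At such a cusp $g_a$ has the expansion of $\sum_jg_{((a+jc)/N,\,j/N)}$. Its order is therefore $\frac N2\sum_{j=0}^{N-1}B_2(j/N)=\frac1{12}$, and its leading coefficient is $1-\zeta^{-a/c}$. The sum over these cusps of $\bar\theta(c)\lambda_{1/c}(g_a)$ is $\frac12\bar\theta(a)c_\theta$; when $a$ is not a unit, the sum is zero by primitivity. Now apply \eqref{tame}.
\end{proof}

\section{The second congruence}\label{sec:second}

\subsection{A vanishing lemma}

Let $\omega$ be the Teichm\"uller character. We use Herbrand's theorem \cite[Theorem 6.17]{Wa}: if $j$ is odd, $3\le j\le p-2$, and the $\omega^j$-component of the $p$-part of the class group of $\Q(\mu_p)$ is non-zero, then $p$ divides the Bernoulli number $B_{p-j}$.

\begin{lemma}\label{vanishing}
We have $H^n(\Z[1/Np],R(2))=0$ for $n=0,1,2$.
\end{lemma}

\begin{proof}
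By d\'evissage we may replace $R$ by $\F_p$. Then $H^0=0$, because $p\ge5$.

Let $\ell\mid N$ be prime. The restriction of a class in $H^1$ to the inertia group $I_\ell$ is a Frobenius-invariant element of $\Hom(I_\ell,\F_p(2))=\F_p(1)$. It is zero, since $\ell-1$ divides $\varphi(N)$ and so $\ell\not\equiv1\pmod p$. Hence
\[
H^1(\Z[1/Np],\F_p(2))=H^1(\Z[1/p],\F_p(2))=H^1(\Z[\mu_p,1/p],\mu_p)[\omega^{-1}].
\]
By Kummer theory, $H^1(\Z[\mu_p,1/p],\mu_p)$ is an extension of the $p$-torsion in the class group of $\Q(\mu_p)$ by $\Z[\mu_p,1/p]^\times\otimes\F_p$. The odd part of the latter group is $\mu_p$, whose character $\omega$ differs from $\omega^{-1}$. The $\omega^{-1}$-component of the class group is zero by Herbrand's theorem with $j=p-2$, as $B_2=1/6$. Thus $H^1=0$.

Complex conjugation acts trivially on $\F_p(2)$. So Tate's global Euler characteristic formula \cite[Theorem I.5.1]{Mi} reads $\#H^0\cdot\#H^2=\#H^1$, and $H^2=0$.
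\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Over $\Z[\zeta,1/N]$ the curve $X$ is smooth and proper with geometrically connected fibres, and the cusps are disjoint sections. A unit on $Y_K$ with leading coefficient $1$ at $\infty$ has no vertical components in its divisor, so it is a unit on the integral model of $Y$. Given our normalization, $u$ and $v$ are therefore units on that model. The construction of $\kappa_f$ can then be carried out over $\Z[1/Np]$, and
\[
\kappa_f\in H^1(\Z[1/Np],T_{f,Y}(1)).
\]

Suppose that $\bar\kappa_{f,1}=0$. Since $H^1(\Z[1/Np],R(\theta)(1))$ injects into $H^1(\Q,R(\theta)(1))$, the class $\kappa_f$ lifts to $H^1(\Z[1/Np],(\ker\pi_1)(1))$. This is its only lift over $\Q$, because $H^0(\Q,R(\theta)(1))=0$. Hence $\bar\kappa_{f,2}$ lies in $H^1(\Z[1/Np],R(2))$.

The numbers $1-\zeta^a$ are units away from $N$, so $\bar c_{\bar\chi_1}\cup\bar c_{\chi_1}$ lies in $H^2(\Z[1/Np],R(2))$. Both groups are zero by Lemma \ref{vanishing}, and the theorem follows. \qed

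\begin{thebibliography}{RR2}

\bibitem[Br]{Br} F.~Brunault, \emph{\'Etude de la valeur en $s=2$ de la fonction $L$ d'une courbe elliptique}, thesis, Universit\'e Paris 7 (2005), arXiv:math/0602186. See also Bull. Soc. Math. France \textbf{135} (2007), 215--246.

\bibitem[FK]{FK} T.~Fukaya and K.~Kato, \emph{On conjectures of Sharifi}, Kyoto J. Math. \textbf{64} (2024), 277--420.

\bibitem[GS]{GS} P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem[Hi]{Hi} H.~Hida, \emph{Congruences of cusp forms and special values of their zeta functions}, Invent. Math. \textbf{63} (1981), 225--261.

\bibitem[Ka]{Ka} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem[KL]{KL} D.~Kubert and S.~Lang, \emph{Modular units}, Grundlehren Math. Wiss. \textbf{244}, Springer, 1981.

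\bibitem[LR]{LR} D.~Loeffler and \'O.~Rivero, \emph{Eisenstein degeneration of Euler systems}, arXiv:2201.02078.

\bibitem[Ma]{Ma} B.~Mazur, \emph{On the arithmetic of special values of $L$ functions}, Invent. Math. \textbf{55} (1979), 207--240.

\bibitem[Mi]{Mi} J.~S.~Milne, \emph{Arithmetic duality theorems}, Academic Press, 1986.

\bibitem[RR]{RR} \'O.~Rivero and V.~Rotger, \emph{Motivic congruences and Sharifi's conjecture}, Amer. J. Math. (2024). Statements and numbering follow arXiv:2101.09972.

\bibitem[RR2]{RR2} \'O.~Rivero and V.~Rotger, \emph{Eisenstein congruences among Euler systems}, arXiv:2306.04567.

\bibitem[St]{St} G.~Stevens, \emph{Arithmetic on modular curves}, Progr. Math. \textbf{20}, Birkh\"auser, 1982.

\bibitem[Wa]{Wa} L.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Grad. Texts in Math. \textbf{83}, Springer, 1997.

\end{thebibliography}

\end{document}
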